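# On the number of divisors belonging to a given sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t_k(\mathcal A)$ be the logarithmic density of the integers having at most $k$ divisors in a sequence $\mathcal A$. We solve the problem, which goes back to Erdős, Hall and Tenenbaum, of the maximal size of $t_k(\mathcal A)$ when $t_0(\mathcal A)$ is prescribed. The initial segments of the primes turn out to be extremal for all $k$ simultaneously. We also obtain optimal inequalities of Halász and Hardy–Ramanujan type for arbitrary sequences.

**2020 Mathematics Subject Classification:** 11N25, 11B05, 11K65, 60E15.

## 1. Introduction and statement of results

Let $\mathcal A$ be a sequence of distinct integers exceeding $1$, let $\mathcal M(\mathcal A)$ be its set of multiples, and let $\tau(n,\mathcal A)$ be the number of divisors of $n$ lying in $\mathcal A$. The integers with $\tau(n,\mathcal A)>k$ form the set of multiples of the *derived sequence* $\mathcal A^{(k)}$, which consists of the least common multiples of $k+1$ distinct elements of $\mathcal A$. By the Davenport–Erdős theorem [1], the logarithmic density
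$$t_k(\mathcal A):=\delta\{n:\tau(n,\mathcal A)\leqslant k\}\qquad(k\geqslant0)$$
therefore exists.

Hall and Tenenbaum [8] proved that $t_0(\mathcal A)=0$ implies $t_k(\mathcal A)=0$ for every $k$. The quantitative form of this phenomenon was taken up by Erdős, Hall and Tenenbaum [3], and is the subject of chapter 3 of Hall's tract [6]. The problem is to evaluate
$$\varphi_k(\sigma):=\sup\{t_k(\mathcal A):t_0(\mathcal A)\leqslant\sigma\}\qquad(0\leqslant\sigma\leqslant1).$$
For fixed $k\geqslant1$ and small $\sigma$, the best estimates known to us are¹
$$\sigma\{\log(1/\sigma)\}^k\ll_k\varphi_k(\sigma)\ll_k\sigma^{1/(k+1)},\tag{1.1}$$
where the lower bound comes from sequences of primes. Thus even the exponent of $\sigma$ was undetermined.

We show that primes give the exact answer. Let $p_j$ be the $j$-th prime, and put
$$\sigma_h:=\prod_{j\leqslant h}\Big(1-\frac1{p_j}\Big)\qquad(h\geqslant0).$$
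Let $\Pi_k$ be the function on $[0,1]$ which is affine on each interval $[\sigma_{h+1},\sigma_h]$ and satisfies
$$\Pi_k(0)=0,\qquad\Pi_k(\sigma_h)=t_k(\{p_1,\dots,p_h\}).$$
For example, the graph of $\Pi_1$ has vertices $(\frac12,1)$, $(\frac13,\frac56)$, $(\frac4{15},\frac{11}{15})$, $(\frac8{35},\frac23),\dots$

**Theorem 1.1.** *For every sequence $\mathcal A$ and every $k\geqslant0$, we have*
$$t_k(\mathcal A)\leqslant\Pi_k\big(t_0(\mathcal A)\big).\tag{1.2}$$
*In particular, $\varphi_k(\sigma_h)=\Pi_k(\sigma_h)$ for all $h\geqslant0$. If $1\leqslant k\leqslant h$, any sequence attaining this supremum consists of $p_1,\dots,p_h$ and, possibly, some multiples of these primes.*

In other words, if $\mathcal A$ has at least the same density of multiples as the primes up to $y$, then $\tau(n,\mathcal A)$ stochastically dominates the number of distinct prime factors of $n$ up to $y$.

The points $\sigma_h$ are close enough together to determine $\varphi_k(\sigma)$ very accurately for all small $\sigma$. Throughout, we write $L:=\log(1/\sigma)$. We define an entire function $F$ and polynomials $P_k$ by
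$$F(z):=\prod_p\Big(1+\frac z{p-1}\Big)\Big(1-\frac1p\Big)^z,\qquad \frac{F(z)e^{Lz}}{1-z}=\sum_{k\geqslant0}P_k(L)z^k\quad(|z|<1),$$
and we let $\Phi$ denote the normal distribution function.

**Theorem 1.2.** *There is an absolute constant $c>0$ such that, uniformly for $k\geqslant0$ and $0<\sigma\leqslant\frac12$,*
$$\varphi_k(\sigma)=\sigma P_k(L)+O\big(e^{-c/\sigma}\big),\tag{1.3}$$
$$\varphi_k(\sigma)=\Phi\Big(\frac{k-L}{\sqrt L}\Big)+O\Big(\frac1{\sqrt L}\Big).\tag{1.4}$$
*Moreover, for fixed $\kappa\in(0,1)$ and uniformly for $k\geqslant1$, $r:=k/L\leqslant1-\kappa$,*
$$\varphi_k(\sigma)=\frac{F(r)}{1-r}\,\frac{\sigma L^k}{k!}\Big\{1+O\Big(\frac k{L^2}\Big)\Big\}.\tag{1.5}$$

Hence the lower bound in (1.1) is the true order, and $\varphi_k(\sigma)$ passes from $0$ to $1$ in the window $k=L+O(\sqrt L)$. The first case of (1.3) reads
$$\varphi_1(\sigma)=\sigma\{\log(1/\sigma)+1+F'(0)\}+O(e^{-c/\sigma}),\qquad F'(0)=0.4574\ldots$$

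We next consider individual values. When $\mathcal A$ consists of primes, $\tau(n,\mathcal A)$ is additive, and Halász's concentration theorem [5] shows that each value is taken with density $\ll1/\sqrt L$. Fox, Kwan and Sauermann [4] have a comparable bound for polynomials of fixed degree, with non-negative coefficients, in Bernoulli variables. In our setting, a fixed degree would restrict the number of prime factors of the elements of $\mathcal A$. No such restriction is needed.

**Theorem 1.3.** *Uniformly for $0<\sigma\leqslant\frac12$, $t_0(\mathcal A)\leqslant\sigma$ and $k\geqslant0$, we have*
$$\delta\{n:\tau(n,\mathcal A)=k\}\leqslant\frac{1+O(1/L)}{\sqrt{2\pi L}}.\tag{1.6}$$

The sequences $\{p_1,\dots,p_h\}$ show that the constant $1/\sqrt{2\pi}$ cannot be lowered.

Theorem 1.1 also has a counterpart for counting functions. Let $\mathcal A_x$ be the set of $x$-friable elements of $\mathcal A$, that is, those having no prime factor exceeding $x$.

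**Theorem 1.4.** *Uniformly in $\mathcal A$, $k\geqslant0$ and $x\geqslant2$, and with $\sigma:=t_0(\mathcal A_x)$, we have*
$$\big|\{n\leqslant x:\tau(n,\mathcal A)\leqslant k\}\big|\ll x\,\Pi_k(\sigma).\tag{1.7}$$
*For fixed $\kappa\in(0,1)$ and $1\leqslant k\leqslant(1-\kappa)L$, the right-hand side is $\asymp x\sigma L^k/k!$.*

This is optimal. Indeed, let $\mathcal A$ be the set of primes up to $y\leqslant\sqrt x$. By theorem 1.4 of [13], the number of $n\leqslant x$ with $\tau(n,\mathcal A)=k$ is then $\asymp x(\log\log y)^k/(k!\log y)$ for $1\leqslant k\ll\log\log y$.

One cannot replace $\sigma$ in (1.7) by the proportion of non-multiples up to $x$. Schinzel and Szekeres [11] constructed sets in which all but $o(x)$ of the integers up to $x$ have exactly one divisor.

Our last statement is the combinatorial form of Theorem 1.1. No bound is imposed on the sizes of the sets involved.

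**Theorem 1.5.** *Let $\mathcal E$ be a family of non-empty subsets of a finite set. Form a random subset $R$ by retaining each point independently with probability $\vartheta\in(0,1)$, and let $X$ be the number of members of $\mathcal E$ contained in $R$. If $\mathbb P(X=0)\leqslant(1-\vartheta)^h$ for an integer $h\geqslant0$, then*
$$\mathbb P(X\leqslant k)\leqslant\sum_{j\leqslant k}\binom hj\vartheta^j(1-\vartheta)^{h-j}\qquad(k\geqslant0).$$

The proofs rest on a canonical factorization of each integer into a non-multiple of $\mathcal A$ and a product of prime powers which, given the first factor, occur independently. In the Boolean setting, the device of scanning the variables in turn and recording those which are forced is familiar from the satisfiability coding lemma of Paturi, Pudlák and Zane [10]. The exchange argument of Lemma 2.2 is of the kind used by Hoeffding [9]. The use of antichains in §4 goes back to Erdős [2] and also underlies [4].

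Two questions are not settled here. We do not determine $\varphi_k(\sigma)$ exactly for all $\sigma$ between consecutive points $\sigma_h$. Nor do we know whether the left-hand side of (1.6) tends to $0$ uniformly in $\mathcal A$ as $k\to\infty$.

¹ The upper bound is recalled from [6], in the form $(k+2)\sigma^{1/(k+1)}$. We quote it from memory and for comparison only; it is not used below.

## 2. Proof of Theorem 1.1

The Davenport–Erdős theorem states that, for any sequence $\mathcal B$, the logarithmic density of $\mathcal M(\mathcal B)$ exists and is the limit of the densities of $\mathcal M(\mathcal B\cap[1,N])$ as $N\to\infty$. Since
$$\mathcal A^{(k)}\cap[1,N]\subset(\mathcal A\cap[1,N])^{(k)}\subset\mathcal A^{(k)},$$
it follows that
$$t_k(\mathcal A)=\lim_{N\to\infty}t_k(\mathcal A\cap[1,N])\qquad(k\geqslant0).\tag{2.1}$$

Assume for the moment that $\mathcal A$ is finite, and choose $y\geqslant2$ exceeding all its elements. Equip the set $\mathcal S$ of $y$-friable integers with the probability
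$$\mathbb P(\{n\}):=\frac1n\prod_{p\leqslant y}\Big(1-\frac1p\Big).\tag{2.2}$$
This is the density of the integers whose $y$-friable part equals $n$. Hence $t_k(\mathcal A)=\mathbb P(\tau(n,\mathcal A)\leqslant k)$.

Let $v_p$ denote the $p$-adic valuation, and put $\mathcal T:=\mathcal S\smallsetminus\mathcal M(\mathcal A)$. For $m\in\mathcal T$ and $p\leqslant y$, let $m_p$ be the largest divisor of $m$ composed of primes less than $p$. Define
$$j_p=j_p(m):=\inf\{j\geqslant1:m_pp^j\in\mathcal M(\mathcal A)\},\qquad b_p=b_p(m):=p^{-j_p},$$
so that $b_p=0$ when $j_p=\infty$. Note that $j_p$ depends only on $m_p$, that $v_p(m)<j_p$, and that $b_p\leqslant1/p$.

**Lemma 2.1.** *Every $n\in\mathcal S$ has a unique representation*
$$n=m\prod_{p\leqslant y,\ j_p(m)<\infty}p^{\,j_p(m)w_p}\qquad(m\in\mathcal T,\ w_p\geqslant0).\tag{2.3}$$

*Proof.* We treat the primes in increasing order, starting from $m_2=1$. Suppose that $m_p$ has been determined and is not in $\mathcal M(\mathcal A)$. Then $j_p$ is determined.

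If $j_p=\infty$, we must take $v_p(m)=v_p(n)$. Otherwise, the conditions
$$v_p(n)=j_pw_p+v_p(m),\qquad0\leqslant v_p(m)<j_p$$
have exactly one solution. In both cases $m_pp^{v_p(m)}\notin\mathcal M(\mathcal A)$, so we may proceed to the next prime. The final value of $m$ lies in $\mathcal T$, and every choice was forced. ∎

We regard $m$ and the $w_p$ as random variables on $\mathcal S$, with $w_p:=0$ if $j_p=\infty$. By (2.2) and (2.3), conditionally on $m$, the $w_p$ are independent and $w_p$ takes the value $w$ with probability $(1-b_p)b_p^w$. Put
$$\xi_p:=\min(1,w_p),\qquad Y:=\sum_{p\leqslant y}\xi_p.$$
Given $m$, the $\xi_p$ are independent Bernoulli variables with parameters $b_p$.

When $j_p<\infty$, select an element $a_p=a_p(m)$ of $\mathcal A$ dividing $m_pp^{j_p}$. Since $m_pp^{j_p-1}\notin\mathcal M(\mathcal A)$, we have $v_p(a_p)=j_p$. Hence $p$ is the largest prime factor of $a_p$, the $a_p$ are distinct, and
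$$a_p\mid n\iff\xi_p=1.\tag{2.4}$$
Therefore $\tau(n,\mathcal A)\geqslant Y$. Conversely, $Y=0$ implies $n=m\in\mathcal T$. We have thus shown that
$$t_k(\mathcal A)\leqslant\mathbb P(Y\leqslant k),\qquad t_0(\mathcal A)=\mathbb P(Y=0)=\mathbb E\prod_{p\leqslant y}\big(1-b_p(m)\big).\tag{2.5}$$

We now need an extremal property of sums of Bernoulli variables. Let $\mathbf b=(b_i)_{i\geqslant1}$ be a finitely supported vector with entries in $[0,1)$. Write $S(\mathbf b):=\prod_i(1-b_i)$, and let $T_k(\mathbf b)$ be the probability that a sum of independent Bernoulli variables with parameters $b_i$ is at most $k$. If $e_l$ denotes the $l$-th elementary symmetric function, we have
$$T_k(\mathbf b)=S(\mathbf b)\sum_{l\leqslant k}e_l\Big(\frac{b_1}{1-b_1},\frac{b_2}{1-b_2},\dots\Big).\tag{2.6}$$

Let $\mathbf c=(c_i)_{i\geqslant1}$ be a non-increasing sequence in $(0,1)$ with divergent sum, and put $\mathbf c_h:=(c_1,\dots,c_h,0,\dots)$. Define $\Pi_k(\,\cdot\,;\mathbf c)$ by affine interpolation between the points $(S(\mathbf c_h),T_k(\mathbf c_h))$, $h\geqslant0$, with $\Pi_k(0;\mathbf c):=0$. The choice $c_i=1/p_i$ gives $\Pi_k$.

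**Lemma 2.2.** *The function $\Pi_k(\,\cdot\,;\mathbf c)$ is continuous, non-decreasing and concave on $[0,1]$. Its slope between $S(\mathbf c_{h+1})$ and $S(\mathbf c_h)$ is*
$$s_h:=e_k\Big(\frac{c_1}{1-c_1},\dots,\frac{c_h}{1-c_h}\Big).$$
*If $b_i\leqslant c_i$ for all $i$, then*
$$T_k(\mathbf b)\leqslant\Pi_k\big(S(\mathbf b);\mathbf c\big).\tag{2.7}$$
*The inequality is strict if $\mathbf c$ is strictly decreasing, $1\leqslant k\leqslant h$, $S(\mathbf b)=S(\mathbf c_h)$ and $\mathbf b\neq\mathbf c_h$.*

*Proof.* For a vector of the form
$$\mathbf b=(c_1,\dots,c_h,\beta,0,\dots)\qquad(0\leqslant\beta\leqslant c_{h+1}),\tag{2.8}$$
we have $S(\mathbf b)=(1-\beta)S(\mathbf c_h)$ and $T_k(\mathbf b)=T_k(\mathbf c_h)-\beta S(\mathbf c_h)s_h$. This gives the slopes and shows that (2.7) is an equality for such vectors. The $s_h$ are non-negative and non-decreasing in $h$. Also, $S(\mathbf c_h)$ and $T_k(\mathbf c_h)$ tend to $0$ because $\sum c_i=\infty$. The first assertion follows.

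Now consider a general $\mathbf b$ and two indices $i<j$. Put
$$u:=\frac{b_i}{1-b_i},\qquad v:=\frac{b_j}{1-b_j},\qquad K:=(1+u)(1+v).$$
Let $e'_l$ be the symmetric functions of the remaining arguments in (2.6), with $e'_l=0$ for $l<0$, and put $E_l:=\sum_{t\leqslant l}e'_t$. The sum in (2.6) equals
$$E_k+(u+v)E_{k-1}+uvE_{k-2}=E_k+(K-1)E_{k-1}-uv\,e'_{k-1}.\tag{2.9}$$

Replace $1+u$ by $\min\{K,1/(1-c_i)\}$, and adjust $v$ so as to preserve $K$. Since $c_j\leqslant c_i$, the new value of $1+u$ is at least as large as both old factors $1+u$ and $1+v$. Hence neither $v$ nor
$$uv=K+1-(1+u)-(1+v)$$
increases. The operation therefore preserves $S(\mathbf b)$ and the constraints, and by (2.9) it does not decrease $T_k(\mathbf b)$. It does not increase the number of non-zero entries, and it leaves either $b_i=c_i$ or $b_j=0$.

Suppose that $\mathbf b$ is supported on $[1,J]$. Apply the operation to the pairs $(1,2),\dots,(1,J)$, then to $(2,3),\dots,(2,J)$, and so on. We end with a vector of the form (2.8), which proves (2.7).

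Under the last set of hypotheses, $\mathbf b$ has at least $h+1$ non-zero entries, since otherwise $S(\mathbf b)>S(\mathbf c_h)$. The final vector is $\mathbf c_h$, so at some step the number of non-zero entries drops from $h+1$ to $h$. At that step $uv$ drops from a positive value to $0$, and $e'_{k-1}>0$ because $h-1\geqslant k-1$. By (2.9), $T_k$ increases strictly. ∎

Write $\mathbf b(m)$ for the vector of the $b_p(m)$, indexed by the primes in increasing order. From (2.5), Lemma 2.2 and Jensen's inequality, we get
$$t_k(\mathcal A)\leqslant\mathbb E\,T_k(\mathbf b(m))\leqslant\mathbb E\,\Pi_k\big(S(\mathbf b(m))\big)\leqslant\Pi_k\big(t_0(\mathcal A)\big).\tag{2.10}$$
This is (1.2) for finite sequences. The general case follows from (2.1) and the continuity of $\Pi_k$. Since $\Pi_k$ is non-decreasing, we deduce that $\varphi_k\leqslant\Pi_k$, with equality at the points $\sigma_h$.

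It remains to describe the extremal sequences. Let $1\leqslant k\leqslant h$, and let $\mathcal A$, finite or not, satisfy $t_0(\mathcal A)\leqslant\sigma_h$ and $t_k(\mathcal A)=\Pi_k(\sigma_h)$. Suppose that some prime $p\leqslant p_h$ is not in $\mathcal A$.

Replace $1/p$ by $1/p^2$ in the sequence $(1/p_i)$, let $\mathbf c^*$ be the non-increasing rearrangement of the result, and put $\Pi_k^*:=\Pi_k(\,\cdot\,;\mathbf c^*)$. The functions $S$ and $T_k$ are symmetric. Hence, by (2.8), each value $\Pi_k^*(\sigma)$ with $\sigma>0$ equals $T_k(\mathbf b)$ for some $\mathbf b$ such that $S(\mathbf b)=\sigma$, $b_i\leqslant1/p_i$ for all $i$, and the entry attached to $p$ is at most $1/p^2$. Lemma 2.2 then gives
$$\Pi_k^*\leqslant\Pi_k,\qquad\Pi_k^*(\sigma_h)<\Pi_k(\sigma_h).$$

The slopes of $\Pi_k$ on either side of $\sigma_h$ satisfy $s_h>s_{h-1}\geqslant0$. So there is an increasing affine function $\ell$ which agrees with $\Pi_k$ at $\sigma_h$ and exceeds it elsewhere. By continuity, $\ell-\Pi_k^*\geqslant\eta$ on $[0,1]$ for some $\eta>0$.

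Apply the construction above to $\mathcal A\cap[1,N]$, with $y>\max(N,p)$. With probability at least $\sigma_h$, the integer $n$ has no prime factor less than $p$. Then $m_p=1$, so that $b_p\leqslant1/p^2$ and
$$T_k(\mathbf b(m))\leqslant\Pi_k^*\big(S(\mathbf b(m))\big)\leqslant\ell\big(S(\mathbf b(m))\big)-\eta.$$
In all other cases $T_k(\mathbf b(m))\leqslant\ell(S(\mathbf b(m)))$. Taking expectations and letting $N\to\infty$, we obtain
$$t_k(\mathcal A)\leqslant\ell(t_0(\mathcal A))-\eta\sigma_h<\Pi_k(\sigma_h),$$
a contradiction. Thus $\mathcal A$ contains $p_1,\dots,p_h$.

If $\mathcal A$ also contained an integer coprime to $p_1\cdots p_h$, we would have $t_0(\mathcal A)<\sigma_h$. Since $s_h>0$, inequality (1.2) would again give $t_k(\mathcal A)<\Pi_k(\sigma_h)$. This completes the proof.

## 3. Proof of Theorem 1.2

Define $h$ by $\sigma_{h+1}<\sigma\leqslant\sigma_h$, and put $y:=p_{h+1}$. By Mertens' formula, $\log y\asymp1/\sigma$. Since $\Pi_k$ is concave and vanishes at $0$, Theorem 1.1 yields
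$$\Big(1-\frac1y\Big)\Pi_k(\sigma)\leqslant\Pi_k(\sigma_{h+1})\leqslant\varphi_k(\sigma)\leqslant\Pi_k(\sigma).\tag{3.1}$$
In particular, $\varphi_k(\sigma)=\Pi_k(\sigma_{h+1})+O(1/y)$.

As a function of $k$, $\Pi_k(\sigma_{h+1})$ is the distribution function of a sum of independent Bernoulli variables with parameters $1/p$, $p\leqslant y$. The mean and the variance of this sum are both $L+O(1)$, so (1.4) follows from the Berry–Esseen inequality.

Next, let $F_y(z)$ be the product defining $F(z)$ restricted to $p\leqslant y$. We have
$$(1-z)\sum_{k\geqslant0}\Pi_k(\sigma_{h+1})z^k=\prod_{p\leqslant y}\Big(1+\frac{z-1}p\Big)=\sigma_{h+1}^{1-z}F_y(z)\qquad(|z|<1).$$
Put $D(z):=\sigma_{h+1}^{1-z}F_y(z)-\sigma^{1-z}F(z)$. As $F_y(1)=F(1)=1$, the function $D(z)/(1-z)$ is entire. Its $k$-th Taylor coefficient is $\Pi_k(\sigma_{h+1})-\sigma P_k(L)$.

On the circle $|z|=2$, we have
$$F(z)\ll1,\qquad F_y(z)=F(z)+O(1/y),\qquad(\sigma_{h+1}/\sigma)^{1-z}=1+O(1/y),\qquad|\sigma^{1-z}|\leqslant1/\sigma.$$
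Hence $D(z)\ll1/(\sigma y)\ll1/\sqrt y$ there. Cauchy's inequality now gives (1.3).

Finally, we evaluate $P_k(L)$ at the saddle point, following Selberg [12]. Put $G(z):=F(z)/(1-z)$. For $|z|=r\leqslant1-\kappa$, we have
$$G(z)=G(r)+G'(r)(z-r)+O(|z-r|^2).$$
The coefficient of $z^k$ in $(z-r)e^{Lz}$ vanishes because $r=k/L$. Therefore, by Cauchy's formula and Stirling's formula,
$$P_k(L)-G(r)\frac{L^k}{k!}\ll r^{2-k}\int_{-\pi}^{\pi}\theta^2e^{k\cos\theta}\,d\theta\ll\frac{r^{2-k}e^k}{k^{3/2}}\ll\frac{L^k}{k!}\cdot\frac k{L^2}.$$
Since $G(r)\asymp1$, $L^k/k!\geqslant1$ and $e^{-c/\sigma}\ll\sigma/L^2$, formula (1.5) follows from (1.3).

## 4. Proof of Theorem 1.3

By (2.1), we may assume that $\mathcal A$ is finite. We may also assume that $L$ is large. We keep the notation of §2.

We use the Lubell–Yamamoto–Meshalkin inequality for product measures, in the form given by Yehuda and Yehudayoff [14]. It states that if $\boldsymbol\xi$ is a finite vector of independent, non-degenerate Bernoulli variables with sum $Y$, and if $\mathcal F$ is an antichain, then
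$$\sum_l\mathbb P(\boldsymbol\xi\in\mathcal F\mid Y=l)\leqslant1.$$
In particular, $\mathbb P(\boldsymbol\xi\in\mathcal F)\leqslant\max_l\mathbb P(Y=l)$.

Fix $m$ and consider only those $p$ for which $j_p<\infty$. We may realize $w_p$ as $\xi_pw_p^*$, where $w_p^*$ has the law of $w_p$ conditioned on $w_p\geqslant1$, and all the $\xi_p$ and $w_p^*$ are independent. Fix the $w_p^*$ as well.

Changing one $\xi_p$ from $0$ to $1$ replaces $n$ by a multiple of $n$ which, by (2.4), has the additional divisor $a_p$. Thus $\tau(n,\mathcal A)$ is a strictly increasing function of $\boldsymbol\xi$, and its level sets are antichains.

Put $V:=\sum_pb_p(1-b_p)$. Since $|1-b+be^{i\theta}|^2=1-2b(1-b)(1-\cos\theta)$, Fourier inversion gives
$$\mathbb P\big(\tau(n,\mathcal A)=k\mid m\big)\leqslant\max_l\mathbb P(Y=l\mid m)\leqslant\frac1{2\pi}\int_{-\pi}^{\pi}e^{-V(1-\cos\theta)}\,d\theta.\tag{4.1}$$
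The right-hand side is a decreasing function of $V$, and equals $\{1+O(1/V)\}/\sqrt{2\pi V}$ for $V\geqslant1$.

Let $Z:=\max\{0,\log(S(\mathbf b(m))/\sigma)\}$. As $b_p\leqslant1/p$, we have
$$V=-\log S(\mathbf b(m))+O(1)\geqslant L-Z+O(1).$$
By (2.5) and Markov's inequality, $\mathbb P(Z>t)\leqslant e^{-t}$ for $t\geqslant0$, whence $\mathbb EZ\leqslant1$.

When $Z\leqslant L/2$, the bound (4.1) is at most
$$\frac1{\sqrt{2\pi L}}\Big\{1+O\Big(\frac{1+Z}L\Big)\Big\}.$$
The complementary event has probability at most $e^{-L/2}$. Averaging over $m$, we obtain (1.6).

## 5. Proof of Theorem 1.4

We use the standard logarithmic weighting, as in chapter 0 of [7]. The set $\mathcal D:=\{n:\tau(n,\mathcal A)\leqslant k\}$ contains all the divisors of its elements. With $\Lambda$ denoting von Mangoldt's function, Chebyshev's estimate gives
$$|\mathcal D\cap[1,x]|\log x=\sum_{\substack{n\leqslant x\\n\in\mathcal D}}\Big\{\sum_{d\mid n}\Lambda(d)+\log\frac xn\Big\}\leqslant\sum_{\substack{m\leqslant x\\m\in\mathcal D}}\Big\{\sum_{d\leqslant x/m}\Lambda(d)+\frac xm\Big\}\ll x\sum_{\substack{m\leqslant x\\m\in\mathcal D}}\frac1m.$$

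Extend the last sum to all $x$-friable $m\in\mathcal D$. For such $m$ we have $\tau(m,\mathcal A)=\tau(m,\mathcal A_x)$. By (2.2) with $y=x$, the extended sum equals
$$t_k(\mathcal A_x)\prod_{p\leqslant x}\Big(1-\frac1p\Big)^{-1}\ll t_k(\mathcal A_x)\log x.$$
Now (1.7) follows from (1.2). The last assertion of the theorem follows from (3.1) and (1.5) when $L$ is large, and is trivial when $L$ is bounded.

## 6. Proof of Theorem 1.5

Order the ground set. For a subset $I$ containing no member of $\mathcal E$, let $B(I)$ be the set of points $v$ such that $\{w\in I:w<v\}\cup\{v\}$ contains a member of $\mathcal E$. This set is disjoint from $I$.

Scan the points of $R$ in increasing order, and reject a point exactly when it would complete a member of $\mathcal E$ together with the points already accepted. As in Lemma 2.1, this yields a unique decomposition $R=I\cup J$, where $I$ contains no member of $\mathcal E$ and $J\subset B(I)$. Every such pair $(I,J)$ occurs. Hence, conditionally on $I$, the size $|J|$ is binomial with parameters $|B(I)|$ and $\vartheta$.

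Each point of $J$ is the largest element of some member of $\mathcal E$ contained in $R$. Thus $X\geqslant|J|$, and $X=0$ if and only if $J=\varnothing$. Applying Lemma 2.2 with $c_i=\vartheta$ for all $i$, and then Jensen's inequality, we get
$$\mathbb P(X\leqslant k)\leqslant\mathbb E\,\Pi_k\big((1-\vartheta)^{|B(I)|};\mathbf c\big)\leqslant\Pi_k\big(\mathbb P(X=0);\mathbf c\big)\leqslant\Pi_k\big((1-\vartheta)^h;\mathbf c\big).$$
The last quantity is $T_k(\mathbf c_h)$, which is the stated binomial sum.
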